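\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\lsr}{\mathbf{lsr}}
\newcommand{\rsr}{\mathbf{rsr}}
\newcommand{\Fp}{F^p_r}

\begin{document}

\title{On the stable rank of reduced $L^p$-operator algebras of non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a non-amenable group and let $p\ne 2$. We prove that invertible elements are not dense in the reduced $L^p$-operator algebra of $G$, and that one of its two topological stable ranks is infinite. If $G$ is acylindrically hyperbolic with trivial finite radical and $p>1$, we show that a generic element of this algebra is nevertheless bounded below for $p<2$ and surjective for $p>2$.
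\end{abstract}

\section{Introduction}

Rieffel \cite{Rie} attached two topological stable ranks to every unital Banach algebra $A$. The \emph{right stable rank} $\rsr(A)$ is the least $n$ for which the rows $(a_1,\ldots,a_n)$ with $a_1A+\cdots+a_nA=A$ are dense in $A^n$, and it is $\infty$ if there is no such $n$. The \emph{left stable rank} $\lsr(A)$ is defined symmetrically. Both are equal to $1$ exactly when the invertible elements are dense. The two ranks agree for $C^\ast$-algebras, but not in general \cite{DLMR}.

Throughout the paper, $G$ is a countable discrete group. For $1\le p<\infty$, its \emph{reduced $L^p$-operator algebra} $\Fp(G)$, also called the algebra of $p$-pseudofunctions, is the norm closure of $\CC G$ acting on $\ell^p(G)$ by left convolution. Thus $F^1_r(G)=\ell^1(G)$ and $F^2_r(G)=C^\ast_r(G)$.

For $p=2$, stable rank one is very common among non-amenable groups. It was proved for free groups by Dykema, Haagerup, and R\o rdam \cite{DHR}, for torsion free non-elementary hyperbolic groups by Dykema and de la Harpe \cite{DH}, and for acylindrically hyperbolic groups with trivial finite radical by Gerasimova and Osin \cite{GO}. Stronger regularity properties and many further examples are now available \cite{AGKP,KP,Oz,Vig}.

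Phillips initiated the systematic study of which results on $C^\ast$-algebras survive for $L^p$-operator algebras \cite{Ph1}. Simplicity and uniqueness of the trace do survive: for instance, they hold for $\Fp(G)$ whenever $G$ is a non-abelian free group and $1<p<\infty$ \cite{HP,Ph2}. The next question is whether these algebras have stable rank one. To our knowledge it has remained open. We answer it for all non-amenable groups and all $p\neq 2$.

\begin{thm}\label{main}
Let $G$ be a non-amenable group. Then $\rsr(\Fp(G))=\infty$ for $1\le p<2$, and $\lsr(\Fp(G))=\infty$ for $2<p<\infty$. In particular, if $p\ne 2$, the invertible elements are not dense in $\Fp(G)$.
\end{thm}

Non-amenability cannot be dropped. Indeed, Laurent polynomials without zeros on the unit circle are dense in $\Fp(\mathbb Z)$, and they are invertible by Wiener's lemma.

The obstruction behind Theorem \ref{main} characterizes non-amenability. An operator $T$ is \emph{bounded below} if $\|T\xi\|\ge c\|\xi\|$ for some $c>0$ and all $\xi$. A $k\times m$ matrix $T$ over $\CC G$ defines an operator $\ell^p(G)^m\to\ell^p(G)^k$. We write $T^\ast$ for its conjugate transpose with respect to the usual involution of $\CC G$.

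\begin{thm}\label{char}
For any group $G$ and any $1\le p<2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is non-amenable.
\item[(b)] Some $k\times m$ matrix over $\CC G$ with $m>k$ is bounded below on $\ell^p$.
\item[(c)] For every $n\ge 2$, there is a $k\times m$ matrix $T$ over $\CC G$ with $m\ge nk$ such that both $T$ and $T^\ast$ are bounded below on $\ell^p$.
\end{enumerate}
\end{thm}

The closest earlier results are the following. Choi \cite{Choi} studied when convolution operators that are bounded below must be surjective, and recorded an example of Willis showing that this fails on $\ell^1$ of the free group. Bartholdi and Kielak \cite{BK} proved the algebraic analogue of the equivalence of (a) and (b), in which one asks only for injectivity on finitely supported functions. Theorem \ref{char} applies to groups without free subgroups and to exponents arbitrarily close to $2$. The range of $p$ is optimal, since for $p\ge 2$ a matrix as in (b) has a kernel in $\ell^2(G)^m\subseteq \ell^p(G)^m$ by a comparison of von Neumann dimensions.

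Here is another application. Let $PF^\ast_p(G)$ be the Banach $\ast$-algebra obtained by completing $\CC G$ in the norm $\max\{\|a\|,\|a^\ast\|\}$, where $\|\cdot\|$ is the norm of $\Fp(G)$. A Banach $\ast$-algebra is \emph{Hermitian} if all its self-adjoint elements have real spectrum.

\begin{cor}\label{herm}
If $G$ is non-amenable and $1\le p<2$, then $PF^\ast_p(G)$ is not Hermitian.
\end{cor}

Samei and Wiersma \cite{SW} proved this for $p=1$, settling a long-standing conjecture. They obtained all $p<2$ under the additional assumption of rapid decay or the Kunze--Stein property. The corollary removes that assumption for discrete groups. Their conclusion is stronger in one respect: the element with non-real spectrum can be found in $\CC G$, whereas our finitely supported witness is a matrix over $\CC G$.

For the groups considered in \cite{GO}, half of the stable rank one theorem remains true. Recall that $a\in A$ is a \emph{left} (respectively, \emph{right}) \emph{topological zero divisor} if the infimum of $\|ab\|$ (respectively, $\|ba\|$) over all $b\in A$ of norm one is zero.

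\begin{thm}\label{ah}
Let $G$ be an acylindrically hyperbolic group with trivial finite radical, and let $1<p<2<q<\infty$.
\begin{enumerate}
\item[(a)] The elements that are bounded below on $\ell^p(G)$ form a dense open subset of $\Fp(G)$. The elements that are surjective on $\ell^q(G)$ form a dense open subset of $F^q_r(G)$.
\item[(b)] In $\Fp(G)$, the set of left topological zero divisors is nowhere dense, while the set of right topological zero divisors has non-empty interior. In $F^q_r(G)$, the two sides are interchanged.
\end{enumerate}
In particular, there is no bicontinuous isomorphism $\Fp(G)\to F^q_r(G)$, and neither algebra has a bicontinuous anti-automorphism.
\end{thm}

The asymmetry of convolution norms goes back to Herz \cite{Herz}, and isometric isomorphisms of these algebras were studied by Gardella and Thiel \cite{GT}. The last assertion of the theorem concerns arbitrary Banach algebra isomorphisms.

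The proof of Theorem \ref{ah} uses an idea of \cite{GO}, which builds on \cite{Haa,DHR,DH}. After multiplication by a suitable group element, any finite set generates a free subsemigroup, on which operator norms are controlled by the $\ell^2$-norm of the coefficients. In Section 2 we use elements in free position to split convolution on $\ell^p$ according to where cancellation occurs. The non-cancelling part is then controlled by the $\ell^p$-norm and the cancelling part by the dual norm, so for $p<2$ the first part dominates. This gives Theorem \ref{ah}, and also Theorem \ref{main} for groups with free subgroups.

A general non-amenable group need not contain any elements in free position. In Section 4 we obtain a substitute for the splitting from the fact that every finite subgraph of a suitable Cayley graph has small average degree. We then use matrix coefficients, taken from the Kashin subspaces reviewed in Section 3, to make the cancelling part negligible. The resulting matrix is a parity check matrix of a Tanner code \cite{Tan}. The idea of combining Tanner codes with Euclidean sections is due, for finite expanders, to Guruswami, Lee, and Wigderson \cite{GLW}. The results stated above are proved in Section 5.

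Our argument determines only one of the two ranks when $p>1$.

\begin{prob}
Let $G$ be a non-abelian free group and $1<p<2$. Is $\lsr(\Fp(G))$ finite?
\end{prob}

\section{Bounding the operator norm via free position}

In this section $1\le p<2$, and $q$ is the conjugate exponent. Products of functions on $G$ are convolutions, except that $1_C\cdot\xi$ denotes the restriction of $\xi$ to a subset $C$, extended by zero. For $a\in\CC G$, we write $\|a\|_p$ for the $\ell^p$-norm of its coefficients, $\|a\|$ for its operator norm on $\ell^p(G)$, and $\tau(a)$ for its coefficient at $1$. Note that $\|a\|\le\|a\|_1$.

We identify $\ell^q(G)$ with the dual of $\ell^p(G)$ by the pairing $(y,\xi)\mapsto\tau(y\xi)$. The adjoint of $\xi\mapsto a\xi$ is then $y\mapsto ya$. For every $y\in\CC G$, there is $z\in \CC G$ supported on $(\operatorname{supp} y)^{-1}$ with $\|z\|_p=1$ and $\tau(yz)=\|y\|_q$, provided $y\ne0$. We call $z$ a \emph{norming element} for $y$.

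Let $F$ be a finite symmetric subset of $G$ containing $1$. We say that $C\subseteq G$ is \emph{$F$-separated} if the sets $fC$, $f\in F$, are pairwise disjoint.

\begin{lem}\label{sep}
Let $C$ be $F$-separated, let $x,y\in \CC G$ be supported on $F$, and let $\xi,\zeta\in\ell^p(G)$ with $\zeta$ supported on $C$. Then
\begin{enumerate}
\item[(a)] $\|x\zeta\|_p=\|x\|_p\|\zeta\|_p$;
\item[(b)] $\|1_C\cdot(y\xi)\|_p\le\|y\|_q\|\xi\|_p$;
\item[(c)] $1_C\cdot(yx\zeta)=\tau(yx)\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $f\zeta$, $f\in F$, have disjoint supports, which gives (a). By H\"older's inequality,
$$|(y\xi)(g)|^p\le\|y\|_q^p\sum_{f\in F}|\xi(f^{-1}g)|^p .$$
The points $f^{-1}g$ with $f\in F$ and $g\in C$ are distinct, so summing over $g\in C$ gives (b). Finally, let $g\in C$ and $f,f'\in F$. We can have $\zeta((f')^{-1}f^{-1}g)\ne0$ only if $f^{-1}C$ meets $f'C$, that is, only if $f'=f^{-1}$. This gives (c).
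\end{proof}

The next definition is a ping-pong condition of the kind used in Powers' averaging argument; compare \cite{HP,Oz}.

\begin{defn}
Elements $t_1,\ldots,t_N\in G$ are \emph{in free position relative to $F$} if there are pairwise disjoint sets $C_1,\ldots,C_N$ and pairwise disjoint sets $D_1,\ldots,D_N$ such that
\begin{enumerate}
\item[---] $t_j(G\setminus D_j)\subseteq C_j$ for all $j$;
\item[---] the sets $C=\bigcup_jC_j$ and $D=\bigcup_jD_j$ are $F$-separated.
\end{enumerate}
\end{defn}

For example, a basis $t_1,\ldots,t_N$ of a free subgroup $H\le G$ is in free position relative to $\{1\}$. To see this, write every element of $G$ as $wg$, where $w\in H$ and $g$ belongs to a fixed transversal. Let $C_j$ (respectively, $D_j$) consist of the elements for which the reduced word $w$ begins with $t_j$ (respectively, $t_j^{-1}$).

\begin{lem}\label{pp}
Let $G$ be acylindrically hyperbolic with trivial finite radical. For every $F$ as above and every $N$, there are $t_1,\ldots,t_N$ in free position relative to $F$.
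\end{lem}

\begin{proof}
By \cite{Osin}, $G$ has a hyperbolic Cayley graph $X$ on which it acts acylindrically and non-elementarily. We use the following standard facts about such an action.

Every loxodromic element $h$ lies in a unique maximal virtually cyclic subgroup $E(h)$, which consists of all $g$ such that $gh^ng^{-1}=h^{\pm n}$ for some $n\ge1$. Two loxodromic elements with a common fixed point on $\partial X$ have a common non-trivial power (see \cite[Section 6]{DGO} and \cite{Osin}). Since the finite radical is trivial, there are arbitrarily many loxodromic elements $h_j$ such that $E(h_j)=\langle h_j\rangle$ and no non-trivial power of $h_i$ is conjugate to a power of $h_j$ for $i\ne j$ \cite[Lemma 5.6]{Hull}.

The subgroups $\langle h_j\rangle$ pairwise intersect trivially. We can therefore select $h_1,\ldots,h_N$ with $\langle h_j\rangle\cap F^2=\{1\}$ for all $j$. Let $h_j^+$ and $h_j^-$ be the attracting and repelling points of $h_j$.

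Suppose that $fh_i^+=f'h_j^+$ with $f,f'\in F$, and put $g=(f')^{-1}f$. Then $gh_ig^{-1}$ and $h_j$ have a common non-trivial power. Hence $i=j$ and $g\in E(h_j)\cap F^2=\{1\}$. Thus the points $fh_j^+$ are pairwise distinct. The same holds for the points $fh_j^-$.

Choose neighborhoods $U_j^\pm$ of $h_j^\pm$ in $X\cup\partial X$ so that the sets $fU_j^+$ are pairwise disjoint and so are the sets $fU_j^-$. For large $n$, the element $h_j^n$ maps the complement of $U_j^-$ into $U_j^+$ (see \cite[Section 6.1]{DSU}). Take $t_j=h_j^n$, $C_j=G\cap U_j^+$, and $D_j=G\cap U_j^-$.
\end{proof}

We can now state an $\ell^p$-estimate similar in spirit to the norm estimate of \cite{GO}. The point is that the constant $\delta_N=N^{1/q-1/p}$ tends to $0$ as $N\to\infty$, because $p<2$.

\begin{prop}\label{split}
Let $t_1,\ldots,t_N$ be in free position relative to $F$, and let $v=N^{-1/p}(t_1+\cdots+t_N)$. As an operator on $\ell^p(G)$, $v$ splits as $v'+v''$, where $\|v''\|\le\delta_N$, the function $v'\xi$ is supported on $C$, and
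\begin{equation}\label{vprime}
(1-1/N)\|\xi\|_p\le\|v'\xi\|_p\le\|\xi\|_p
\end{equation}
for all $\xi$. Consequently, every $x\in\CC G$ supported on $F$ satisfies
\begin{equation}\label{xv}
\|xv\|\le\|x\|_p+\delta_N\|x\|_1 .
\end{equation}
\end{prop}

\begin{proof}
Define
$$v'\xi=N^{-1/p}\sum_jt_j(1_{G\setminus D_j}\cdot\xi),\qquad v''\xi=N^{-1/p}\sum_jt_j(1_{D_j}\cdot\xi).$$
The $j$th summand of $v'\xi$ is supported on $C_j$. Hence
$$\|v'\xi\|_p^p=\|\xi\|_p^p-\frac1N\sum_j\|1_{D_j}\cdot\xi\|_p^p ,$$
and (\ref{vprime}) follows because the sets $D_j$ are disjoint. For the same reason, H\"older's inequality gives $\sum_j\|1_{D_j}\cdot\xi\|_p\le N^{1/q}\|\xi\|_p$, so $\|v''\|\le\delta_N$. To obtain (\ref{xv}), apply Lemma \ref{sep}(a) to $\zeta=v'\xi$.
\end{proof}

We also need an estimate in which the cancelling part is the larger one.

\begin{prop}\label{xty}
Let a single element $t$ be in free position relative to $F$, with associated sets $C$ and $D$. Let $x,y\in\CC G$ be supported on $F$, and let $u\in\ell^p(G)$ be a unit vector vanishing on $C$. Then
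$$
\|xu\|_p\|y\|_q-\|x\|_p\|y\|_1\;\le\;\|xty\|\;\le\;\|x\|\,\|y\|_q+\|x\|_p\|y\|_1 .
$$
\end{prop}

\begin{proof}
We may assume $y\ne 0$. For $\xi\in\ell^p(G)$, write
\begin{equation}\label{two}
xty\xi=xt\big(1_D\cdot(y\xi)\big)+xt\big(1_{G\setminus D}\cdot(y\xi)\big).
\end{equation}
Since $t(G\setminus D)\subseteq C$, Lemma \ref{sep}(a) bounds the second term by $\|x\|_p\|y\|_1\|\xi\|_p$. Lemma \ref{sep}(b) bounds the first by $\|x\|\,\|y\|_q\|\xi\|_p$. This proves the upper estimate.

The function $\zeta=t^{-1}u$ is supported on $D$. Take $\xi=z\zeta$, where $z$ is a norming element for $y$. By parts (a) and (c) of Lemma \ref{sep}, we have $\|\xi\|_p=1$, and the first term in (\ref{two}) equals $\|y\|_q\,xu$. This proves the lower estimate.
\end{proof}

\section{Preliminaries on one-sided invertibility and Euclidean sections}

We collect three standard lemmas, with proofs, and then recall Kashin's theorem.

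\begin{lem}\label{stab}
Let $T$ be a non-surjective bounded operator between Banach spaces such that $\|T\xi\|\ge c\|\xi\|$ for all $\xi$. If $\|E\|<c$, then $T+E$ is bounded below and non-surjective.
\end{lem}

\begin{proof}
All operators $T_s=T+sE$, $s\in[0,1]$, are bounded below by $c'=c-\|E\|$. If $T_s$ is surjective, then it is invertible with $\|T_s^{-1}\|\le1/c'$, so $T_{s'}$ is invertible whenever $|s-s'|\,\|E\|<c'$. Thus, if $T_1$ were surjective, finitely many such steps would show that $T_0$ is surjective.
\end{proof}

\begin{lem}\label{trace}
Let $1\le p<2$.
\begin{enumerate}
\item[(a)] If a $k\times m$ matrix $T$ over $\CC G$ is bijective on $\ell^p$, then $k=m$.
\item[(b)] If $a\in\CC G$ is surjective on $\ell^p(G)$, then it is bounded below on $\ell^p(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The inverse of $T$ commutes with right translations. On finitely supported vectors it is therefore convolution by an $m\times k$ matrix $S$ with entries in $\ell^p(G)$, and $TS=I_k$, $ST=I_m$. We have $\tau(ab)=\tau(ba)$ whenever $a$ is finitely supported. Hence
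$$k=\sum_{i,j}\tau(T_{ij}S_{ji})=\sum_{i,j}\tau(S_{ji}T_{ij})=m.$$

(b) As $\ell^p(G)\subseteq\ell^2(G)$, the operator $a$ has dense range on $\ell^2(G)$. The group von Neumann algebra is finite, so $a$ is injective on $\ell^2(G)$. Thus $a$ is bijective on $\ell^p(G)$.
\end{proof}

The following lemma is part of Rieffel's computation of stable ranks of matrix algebras \cite{Rie}.

\begin{lem}\label{mat}
Let $A$ be a unital Banach algebra with $\rsr(A)=n<\infty$. If $m\ge n+k-1$, then right invertible matrices are dense among $k\times m$ matrices over $A$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $k\ge2$, so that $m>n$, and let $M$ be a $k\times m$ matrix. After a small perturbation, the first $n$ entries of the first row generate $A$ as a right ideal. By column operations, we can make the last entry of this row equal to $1$ and then make its other entries zero. So there is $U\in GL_m(A)$ with
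$$MU=\begin{pmatrix}0&1\\ M'&c\end{pmatrix},$$
where $M'$ has size $(k-1)\times(m-1)$. By induction, an arbitrarily small perturbation of $M'$ is right invertible, and then so is the whole block matrix. It remains to multiply by $U^{-1}$.
\end{proof}

We use the theorem of Kashin \cite{Kas} in the following probabilistic form; see \cite[Chapter 6]{Pis}.

\begin{thm}\label{kashin}
For every $\theta\in(0,1)$ there is $c>0$ with the following property. Let $d$ be sufficiently large and let $l\le\theta d$. Then, with probability greater than $1/2$, a uniformly random $l$-dimensional subspace $E\subseteq\mathbb R^d$ satisfies $\|x\|_1\ge c\sqrt d\,\|x\|_2$ for all $x\in E$.
\end{thm}

For $x\in\CC^d$ and $I\subseteq\{1,\ldots,d\}$, let $x_I$ denote the restriction of $x$ to $I$.

\begin{cor}\label{code}
Let $1\le p<2$ and $0<\alpha\le1/2$. There is $\rho>0$ such that, for all sufficiently large $d$, there is a real $r\times d$ matrix $A$ of rank $r=\lfloor\alpha d\rfloor$ with the following property. If $x\in\CC^d$ lies in the kernel of $A$ or in the range of $A^\ast$, then
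\begin{equation}\label{spread}
\|x_I\|_p\le\tfrac14\|x\|_p\qquad\text{whenever } |I|\le\rho d .
\end{equation}
\end{cor}

\begin{proof}
Apply Theorem \ref{kashin} with $\theta=1-\alpha/2$. For large $d$, both $r$ and $d-r$ are at most $\theta d$. Hence there is a subspace $E$ of dimension $d-r$ such that both $E$ and $E^\perp$ satisfy its conclusion. Let the rows of $A$ be a basis of $E^\perp$.

Let $x$ lie in the complexification of $E$ or of $E^\perp$. Considering its real and imaginary parts, we get $\|x\|_2\le2c^{-1}d^{-1/2}\|x\|_1$. Two applications of H\"older's inequality give
$$\|x_I\|_p\le|I|^{\frac1p-\frac12}\|x\|_2\le\frac2c\,|I|^{\frac1p-\frac12}d^{-\frac12}d^{1-\frac1p}\|x\|_p\le\frac2c\,\rho^{\frac1p-\frac12}\|x\|_p .$$
Since $p<2$ and $c$ does not depend on $d$, we can choose $\rho$ so that the last constant is at most $1/4$.
\end{proof}

\section{Matrices that are bounded below over non-amenable groups}

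This section is devoted to the following result.

\begin{prop}\label{tanner}
Let $G$ be non-amenable, let $1\le p<2$, and let $n\ge2$. Then there is a $k\times m$ matrix $T$ over $\CC G$ with $m\ge nk$ such that $T$ and $T^\ast$ are bounded below on $\ell^p$.
\end{prop}

Put $\alpha=1/(2n)$, and let $\rho$ be the constant from Corollary \ref{code}. By Kesten's criterion, there is a finite symmetric set $S\subseteq G$ whose averaging operator on $\ell^2(G)$ has norm less than $1$. Let $s_1,\ldots,s_d$ be the list, with repetitions, of all $d=|S|^l$ products of $l$ elements of $S$. We fix $l$ so large that
\begin{equation}\label{kesten}
\|s_1+\cdots+s_d\|_{\ell^2\to\ell^2}\le\rho d,
\end{equation}
that $r=\lfloor\alpha d\rfloor\ge1$, and that Corollary \ref{code} provides an $r\times d$ matrix $A$.

Let $Y$ be the bipartite multigraph with vertex set $G\times\{0,1\}$ and edge set $G\times\{1,\ldots,d\}$, in which the edge $(g,i)$ joins $(g,0)$ to $(s_ig,1)$. We call $i$ the \emph{label} of this edge. Every vertex is incident to exactly one edge with each label. The next lemma replaces the sets $D_j$ of Section 2.

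\begin{lem}\label{orient}
Given a finite set of edges of $Y$, one can assign each of them to one of its endpoints so that no vertex receives more than $\rho d$ edges.
\end{lem}

\begin{proof}
Let $U,V\subseteq G$ be finite. By (\ref{kesten}), the number of edges between $U\times\{0\}$ and $V\times\{1\}$ is
$$\big\langle(s_1+\cdots+s_d)1_U,1_V\big\rangle\le\rho d\sqrt{|U||V|}\le\tfrac12\rho d\,(|U|+|V|).$$
Thus every non-empty finite subgraph of $Y$ has a vertex of degree at most $\rho d$. In the subgraph formed by the given edges, choose such a vertex and assign to it all edges incident to it. Delete this vertex and these edges, and repeat.
\end{proof}

Let $m=d$ and $k=2r$, so that $m\ge nk$. We define
$$
T=\begin{pmatrix}A\\ A\cdot\operatorname{diag}(s_1,\ldots,s_d)\end{pmatrix}.
$$
We view $\xi\in\ell^p(G)^d$ as a function on the edges of $Y$. For a vertex $w$, let $\xi_w\in\CC^d$ be the list of values of $\xi$ on the edges at $w$, ordered by their labels. We view elements of $\ell^p(G)^{2r}$ as $\CC^r$-valued functions on the vertices of $Y$. With these conventions,
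\begin{equation}\label{T}
(T\xi)(w)=A\xi_w,\qquad (T^\ast\eta)(e)=\big(A^\ast\eta(w)\big)_i+\big(A^\ast\eta(w')\big)_i ,
\end{equation}
where $e$ is an edge with label $i$ and endpoints $w,w'$. Proposition \ref{tanner} follows from the next two lemmas. By continuity, it suffices to consider finitely supported vectors in both.

\begin{lem}
The operator $T$ is bounded below on $\ell^p$.
\end{lem}

\begin{proof}
There is a constant $K$ such that every $x\in\CC^d$ can be written as $x'+x''$ with $Ax'=0$ and $\|x''\|_p\le K\|Ax\|_p$. If $|I|\le\rho d$, then (\ref{spread}) gives
\begin{equation}\label{nsp}
\|x_I\|_p\le\tfrac14\|x'\|_p+\|x''\|_p\le\tfrac14\|x\|_p+2K\|Ax\|_p .
\end{equation}

Let $\xi$ be finitely supported, and apply Lemma \ref{orient} to its support. Let $I(w)$ be the set of labels of the edges assigned to $w$. Each edge of the support is assigned to one vertex and is incident to two. Therefore
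$$\sum_w\|(\xi_w)_{I(w)}\|_p^p=\|\xi\|_p^p,\qquad\sum_w\|\xi_w\|_p^p=2\|\xi\|_p^p .$$
Apply (\ref{nsp}) at every vertex. By Minkowski's inequality and (\ref{T}), we obtain
$$\|\xi\|_p\le\tfrac14\,2^{1/p}\|\xi\|_p+2K\|T\xi\|_p\le\tfrac12\|\xi\|_p+2K\|T\xi\|_p .$$
Hence $\|\xi\|_p\le4K\|T\xi\|_p$.
\end{proof}

\begin{lem}
The operator $T^\ast$ is bounded below on $\ell^p$.
\end{lem}

\begin{proof}
Let $\eta$ be finitely supported. Put $y_w=A^\ast\eta(w)$ and $L=(\sum_w\|y_w\|_p^p)^{1/p}$. Since $A^\ast$ is injective, we have $L\ge c_0\|\eta\|_p$ for some $c_0>0$ that depends only on $A$ and $p$.

Apply Lemma \ref{orient} to the set of edges incident to the support of $\eta$, and define $I(w)$ as before. If such an edge $e$ has label $i$, is assigned to $w$, and has other endpoint $w'$, we set $\zeta''(e)=(y_w)_i$ and $\zeta'(e)=(y_{w'})_i$. On all remaining edges we set $\zeta'=\zeta''=0$. Then $T^\ast\eta=\zeta'+\zeta''$ by (\ref{T}), and $\|\zeta'\|_p^p+\|\zeta''\|_p^p=L^p$. By (\ref{spread}),
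$$\|\zeta''\|_p^p=\sum_w\|(y_w)_{I(w)}\|_p^p\le(L/4)^p .$$
It follows that $\|\zeta'\|_p\ge L-\|\zeta''\|_p\ge3L/4$. Hence $\|T^\ast\eta\|_p\ge L/2\ge c_0\|\eta\|_p/2$.
\end{proof}

\section{Proofs of the main results}

Let $1<p<\infty$, and let $q$ be the conjugate exponent. Under the coordinatewise pairing, the adjoint of left convolution by $g\in G$ on $\ell^p(G)$ is left convolution by $g^{-1}$ on $\ell^q(G)$. Taking adjoints therefore gives an isometric anti-isomorphism $\Fp(G)\to F^q_r(G)$. It interchanges the two stable ranks and the two kinds of topological zero divisors. It also interchanges surjective operators and operators that are bounded below. So in all proofs we may assume that $p<2$.

\begin{proof}[Proof of Theorem \ref{char}]
Proposition \ref{tanner} shows that (a) implies (c), and (c) clearly implies (b). Suppose that $G$ is amenable, and let $T$ be a $k\times m$ matrix with $m>k$ whose entries are supported on a finite set $S$. There is a finite set $\Omega\subseteq G$ with $k|S\Omega|<m|\Omega|$. Since $T$ maps $(\CC^\Omega)^m$ to $(\CC^{S\Omega})^k$, it has a non-zero kernel. Thus (b) implies (a).
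\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\rsr(\Fp(G))=n<\infty$. By Proposition \ref{tanner}, there is a $k\times m$ matrix $T$ over $\CC G$ with $m\ge(n+1)k$ that is bounded below on $\ell^p$. It is not surjective, by Lemma \ref{trace}(a). By Lemma \ref{stab}, no sufficiently small perturbation of $T$ is surjective.

On the other hand, $m\ge n+k-1$. By Lemma \ref{mat}, $T$ is a limit of right invertible matrices over $\Fp(G)$, and all of these are surjective on $\ell^p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{herm}]
We use two classical theorems. In a unital Hermitian Banach $\ast$-algebra, $1+bb^\ast$ is invertible for every $b$ \cite{SF}. Moreover, this property of a unital $\ast$-algebra passes to its matrix algebras \cite{Wic}.

Let $T$ be the matrix from Proposition \ref{tanner} with $n=2$. Suppose that $PF_p^\ast(G)$ is Hermitian. Padding $T$ with zero rows and rescaling, we see that $\e+TT^\ast$ is invertible over $PF^\ast_p(G)$ for every $\e>0$. In particular, it is surjective on $\ell^p(G)^k$.

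However, $TT^\ast$ is bounded below on $\ell^p(G)^k$, since both factors are. It is not surjective, because $T$ is not. For small $\e$, this contradicts Lemma \ref{stab}.
\end{proof}

When $G$ has free subgroups, no matrices are needed, and the distance to the invertible elements can be almost as large as the norm. The following lemma is an $\ell^p$-relative of the example of Willis mentioned in the introduction.

\begin{lem}\label{free}
Let $1\le p<2$ and $\e\in(0,1)$. Suppose that $G$ contains arbitrarily long tuples in free position relative to $\{1\}$. Then there is $a\in\CC G$ which is not surjective on $\ell^p(G)$ and satisfies
$$(1-\e)\|\xi\|_p\le\|a\xi\|_p\le(1+\e)\|\xi\|_p$$
for all $\xi$. Its distance to the invertible elements of $\Fp(G)$ is at least $1-\e$.
\end{lem}

\begin{proof}
Take $2N$ elements in free position. Let $v_1$ and $v_2$ be given by Proposition \ref{split} for the first $N$ and the last $N$ of them. The functions $v_1'\xi_1$ and $v_2'\xi_2$ have disjoint supports, so
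$$\|v_1\xi_1+v_2\xi_2\|_p\ge(1-1/N-2\delta_N)\max\{\|\xi_1\|_p,\|\xi_2\|_p\}.$$
Also $\|v_1\|\le1+\delta_N$. For large $N$, the element $a=v_1$ thus satisfies the required inequalities. Its range does not contain $v_2\xi_2$ for any $\xi_2\neq0$. The last assertion follows from Lemma \ref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ah}]
By the discussion at the beginning of the section, it suffices to treat $\Fp(G)$ for $1<p<2$. In this proof, $q<\infty$ denotes the exponent conjugate to $p$.

We first make an observation. If $a\in\CC G$ is not surjective on $\ell^p(G)$, then its adjoint is not bounded below. Since $\CC G$ is dense in $\ell^q(G)$, for every $\eta>0$ there is $y\in\CC G$ with
\begin{equation}\label{y}
\|y\|_q=1,\qquad\|ya\|_q\le\eta .
\end{equation}

(a) Being bounded below is an open condition. To prove density, let $a\in\CC G$ and $\e>0$. If $a$ is bounded below, there is nothing to prove. Otherwise, $a$ is not surjective by Lemma \ref{trace}(b). Choose $y$ satisfying (\ref{y}) with $\eta=\e/4$, and let $x$ be a norming element for $y$.

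Let $F$ be a finite symmetric set containing $1$ and the supports of $x$, $y$, and $ya$. Choose $N$ so that $1/N+\delta_N\|x\|_1\le1/2$. By Lemma \ref{pp}, there are $t_1,\ldots,t_N$ in free position relative to $F$. Let $v=v'+v''$ and $C$ be as in Proposition \ref{split}. By (\ref{xv}), the element $a'=a+\e xv$ satisfies $\|a'-a\|\le2\e$.

For $\xi\in\ell^p(G)$, Lemma \ref{sep}(c) gives
$$1_C\cdot(ya'\xi)=\e v'\xi+1_C\cdot(ya\xi)+\e\,1_C\cdot(yxv''\xi).$$
We apply Lemma \ref{sep}(b) three times: with $y$ on the left-hand side, with $ya$ in the second term on the right, and with $y$ in the third. Together with (\ref{vprime}), this yields
$$\|a'\xi\|_p\ge\Big(\e(1-1/N)-\frac\e4-\e\,\delta_N\|x\|_1\Big)\|\xi\|_p\ge\frac\e4\|\xi\|_p .$$
Thus $a'$ is bounded below.

(b) The sets of left and of right topological zero divisors are both closed. If $a$ is bounded below by $c$ on $\ell^p(G)$, then $\|ab\|\ge c\|b\|$ for all $b\in\Fp(G)$. Hence left topological zero divisors form a nowhere dense set by (a).

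Let $W\subseteq\Fp(G)$ be the set of elements that are bounded below and non-surjective. It is open by Lemma \ref{stab}, and it is non-empty by Lemmas \ref{pp} and \ref{free}. Since $W\cap\CC G$ is dense in $W$, it suffices to show that every $a\in W\cap\CC G$ is a right topological zero divisor.

Fix $\eta\in(0,1/4)$ and choose $y$ as in (\ref{y}). Let $h\in G$ have infinite order, and put $x=(h+h^2+\cdots+h^n)/n$. Then $\|x\|\le1$ and $\|x\|_p=n^{-1/q}$. We choose $n$ so large that
$$\|x\|_p\,(\|y\|_1+\|ya\|_1)\le\eta .$$
Let $F$ be a finite symmetric set containing $1,h,\ldots,h^{2n}$ and the supports of $y$ and $ya$. Let $t$ be in free position relative to $F$, with associated sets $C$ and $D$. Put $b=xty$. The upper estimate of Proposition \ref{xty}, applied to $x$ and $ya$, gives $\|ba\|\le2\eta$.

Since $D$ is $F$-separated and $|F|>1$, we have $D\ne G$. Hence $C$ contains some element $g$. The set $\{hg,h^2g,\ldots,h^{2n}g\}$ is disjoint from $C$. Let $u$ be its indicator function, normalized in $\ell^p(G)$. The function $xu$ takes the value $(2n)^{-1/p}$ at each point $h^jg$ with $n<j\le2n$, so $\|xu\|_p\ge2^{-1/p}\ge1/2$. The lower estimate of Proposition \ref{xty} now gives $\|b\|\ge1/2-\eta\ge1/4$. Thus $\|ba\|\le8\eta\|b\|$, and $a$ is a right topological zero divisor because $\eta$ was arbitrary.

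Finally, bicontinuous isomorphisms preserve the two kinds of topological zero divisors, and bicontinuous anti-isomorphisms interchange them. The last assertion of the theorem therefore follows from (b).
\end{proof}

\end{document}
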